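\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\newcommand{\KBc}{\textit{KBc}~}
\newcommand{\Q}{Q_\mathrm{B}}
\newcommand{\itr}[1]{\mathcal I_{#1}}
\newcommand{\Lie}[1]{\pounds_{#1}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Ber}{\mathop{\rm Ber}\nolimits}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\Alg}{\mathscr A}
\newcommand{\Free}{\widehat{\mathscr A}}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ps}{\mathscr P}
\newcommand{\Ys}{\mathscr Y}
\newcommand{\W}{\mathcal W}
\newcommand{\sX}{\mathsf X}

\title{Interior Product, Lie Derivative and Wilson Line\\
beyond the \KBc Subsector of Open String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hata and Takeda introduced an interior product, a Lie derivative and a Wilson line in the \KBc subsector of open string field theory, and left open their generalization to the whole theory.
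We extend all three to the star algebra of wedge states with arbitrary separated matter and ghost insertions on the D25-brane, which contains the entire Fock space.
The extension rests on two structural results.
We determine all linear relations among these states, and we show that they are built from $K$, $B$, $c$ and a BRST-invariant space of operators which can be treated as free generators.
Our operations are therefore defined on the states themselves, and they reduce to the original ones on $K$, $B$ and $c$.
The separation of the insertions cannot simply be dropped.

On-shell, the Wilson line is gauge covariant and invariant under deformations of the curve, up to explicit BRST-exact terms.
Its superdeterminant gives quantities which are exactly gauge invariant off-shell.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Witten's open string field theory (SFT) \cite{Witten} is defined by the cubic action
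\begin{align}
S=\frac{1}{g^2}\int\Bigl(\frac12\Psi\Q\Psi+\frac13\Psi^3\Bigr),
\end{align}
whose equation of motion and gauge transformation are
\begin{align}
\mathcal F:=\Q\Psi+\Psi^2=0,\qquad \Psi^V=V(\Q+\Psi)V^{-1}.
\end{align}
These become the formulas of Chern-Simons (CS) theory if we read the star product as the wedge product, $\Q$ as the exterior derivative, and the ghost number as the form degree.

Hata and Takeda \cite{HT} enlarged this dictionary within the \KBc subsector \cite{Okawa}, which is generated by three fields obeying
\begin{align}
[K,B]=B^2=c^2=0,\quad \{B,c\}=\mathbb I,\quad \Q B=K,\quad \Q c=cKc.
\label{KBc}
\end{align}
To a tangent vector $X=(X^1(K),X^2(K))$ with real components they assigned the interior product and the Lie derivative
\begin{align}
\itr{X}K=iBX^1,\quad \itr{X}B=0,\quad \itr{X}c=\Bigl\{\frac{X^2}{K}B,\,c\Bigr\},\qquad
\Lie{X}=-i\{\Q,\itr{X}\}.
\label{HTrule}
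\end{align}
These satisfy the Cartan relations
\begin{align}
\{\itr{X},\itr{Y}\}=0,\qquad [\Lie{X},\itr{Y}]=\itr{[X,Y]_L},\qquad [\Lie{X},\Lie{Y}]=\Lie{[X,Y]_L},
\label{Cartan}
\end{align}
where $[X,Y]_L=X^1K\partial_KY-Y^1K\partial_KX$.
Integrating $\Lie{X}$, they obtained the \KBc manifold, whose points are the triads
\begin{align}
K(\xi)=e^{\xi^1}K,\qquad B(\xi)=e^{\xi^1}B,\qquad c(\xi)=e^{-i\xi^2}c\,e^{-\xi^1}Bc\,e^{i\xi^2},
\label{triad}
\end{align}
and they defined a Wilson line along curves on it.
Two of the problems left in \cite{HT} are to carry these tools over to the whole SFT, and to extract gauge invariants from the Wilson line.
This paper addresses both.

Several steps beyond the \KBc subsector are known.
For $\xi^2=0$, \eqref{triad} is the transformation of \cite{Erler,MNT}, and Erler, Maccaferri and Noris \cite{EMN} extended it to boundary condition changing operators at the level of the defining relations.
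Hata, Takeda and Yoshinaka \cite{HTY} found triads containing matter operators.
The interior product generating those triads acts on $K$, $B$ and $c$ only, so that its square is undefined; an action on matter operators is discussed in their appendix C.
Zeze \cite{Zeze}, using a string field of Mertes and Schnabl \cite{MS}, constructed inner derivations obeying relations of the type \eqref{Cartan}.
They act on any string field, but they move $c$ out of the \KBc subsector and do not reduce to \eqref{HTrule}.
To our knowledge, \eqref{HTrule} has not been extended to general matter and ghost operators.

There are two obstacles.
One is that commutators with $K$ and $B$ and the action of $\Q$ tie infinitely many local operators together.
The other is that a rule given on generators need not define an operation on states.
For example, $cKcKc$ vanishes as a state, and \eqref{triad} is known to violate such auxiliary identities \cite{Erler,EMN,HTY,Gah}.
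We therefore need to know \emph{all} the identities among the states on which we wish to act.

We work on the D25-brane in flat spacetime, with the algebra $\Alg$ of wedge states \cite{RZ,Schnabl} carrying finitely many separated local insertions.
It contains all Fock states and their star products.
We first find the complete set of linear relations in $\Alg$.
We then embed $\Alg$ in an algebra obtained from \eqref{KBc} by adjoining free generators, whose span is preserved by $\Q$.
This gives $\itr{X}$ and $\Lie{X}$ on $\Alg$, with \eqref{HTrule} unchanged.

Next, we give the finite transformation of a general string field in closed form, and with it the Wilson line.
In \cite{HT}, extra terms spoil the gauge covariance and the curvature formula of the Wilson line.
We show that on-shell they sum to BRST-exact terms for finite curves, and that even off-shell the extra gauge variation drops out of a superdeterminant.

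Section \ref{sec:itr} constructs the interior product and the Lie derivative.
Section \ref{sec:mfd} places general string fields on the \KBc manifold, and section \ref{sec:W} treats the Wilson line.
Section \ref{sec:sum} collects the results and their limitations.
The two structural statements used in section \ref{sec:itr} are proved in appendices \ref{app:rel} and \ref{app:gen}.

\section{Interior product and Lie derivative of general string fields}\label{sec:itr}

\subsection{The space of string fields}

Let $\Hs$ be the space of local boundary operators.
It consists of finite linear combinations of normal-ordered monomials in $\partial^{m+1}\sX^\mu$, $\partial^mb$ and $\partial^mc$ $(m\ge0)$, multiplied by $e^{iq\cdot\sX}$.
We regard $O\in\Hs$ as a string field of zero width in the sliver frame, and write $\Omega^t=e^{-tK}$ (see \cite{Lectures} for a review).

By a \emph{kernel} we mean a function $f(K_0,\dots,K_n)$ which is holomorphic and polynomially bounded for $\mathrm{Re}\,K_j>-\delta$, with some $\delta>0$.
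It is the Laplace transform of a distribution $\rho(t)$.
Dividing $f$ by a high power of $\prod_j(1+K_j)$ and shifting the contours of the inverse transform, one sees that $\rho$ is a finite sum of derivatives of continuous, exponentially decaying functions supported on $t_j\ge0$.
We say that $f$ has a \emph{gap} in $K_j$ if $e^{\epsilon K_j}f$ is still a kernel for some $\epsilon>0$.
Then $\rho$ is supported on $t_j\ge\epsilon$.

A \emph{word} with kernel $f$ is the string field
\begin{align}
\int\d^{n+1}t\,\rho(t)\,\Omega^{t_0}O_1\Omega^{t_1}\cdots O_n\Omega^{t_n},\qquad O_j\in\Hs,
\label{word}
\end{align}
where $B$ may be inserted next to any $\Omega^{t_j}$.
We define $\Alg$ as the span of the words with $n=0$, and of the words with $n\ge1$ having a gap in every variable.
It is closed under the star product, $\Q$ and the conjugation $\ddag$.
The Fock states are the words $\Omega^{1/2}O\,\Omega^{1/2}$.

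Two elements of $\Alg$ are equal when they have the same overlap with every Fock state.
Our first structural result describes when this happens.
We denote the graded commutator by $[\ ,\ \}$.
\begin{itemize}
\item[(A)] \emph{Every linear relation among the words spanning $\Alg$ follows from linearity in $f$ and in each $O_j$, from the identification of $1\in\Hs$ with $\mathbb I$, and from}
\begin{align}
B^2=[K,B]=0,\qquad [K,O]=L_{-1}O,\qquad [B,O\}=b_{-1}O.
\label{rel}
\end{align}
\end{itemize}
The relations \eqref{rel} are standard.
The content of (A) is that there are no others, even among continuous superpositions of different widths and different numbers of insertions.
The proof is in appendix \ref{app:rel}.

\subsection{Free generators}

The operators $1$, $\partial^mc$ and $\partial^m(c\partial c)$ $(m\ge0)$ span a subspace $\Hs_c\subset\Hs$, which is preserved by $\Q$, $L_{-1}$, $b_{-1}$ and $b_0$.
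Our second result, proved in appendix \ref{app:gen}, organizes all the other operators.
\begin{itemize}
\item[(B)] \emph{There is a subspace $\Ps\subset\Hs$, graded by momentum, weight and ghost number, with $\Q\Ps\subset\Ps$ and $\Ps^\ddag=\Ps$, such that}
\begin{align}
\Hs=\Hs_c\oplus\bigoplus_{m\ge0}\bigl(L_{-1}^m\Ps\oplus L_{-1}^mb_{-1}\Ps\bigr).
\label{decomp}
\end{align}
\emph{The maps $L_{-1}^m$ and $L_{-1}^mb_{-1}$ are injective on $\Ps$.
For $v\in\Ps$, let $\kappa v$ be the $\Ps$-component of $b_0v$. Then}
\begin{align}
\kappa^2=0,\qquad \{\Q,\kappa\}=L_0,\qquad (\kappa v)^\ddag=(-1)^{|v|}\kappa v^\ddag .
\label{kappa}
\end{align}
\end{itemize}
We fix one such $\Ps$.
For $q\neq0$, the lowest-weight operators $c\,e^{iq\cdot\sX}$ and $c\partial c\,e^{iq\cdot\sX}$ necessarily belong to $\Ps$.
The matter operator $e^{iq\cdot\sX}=\{B,c\,e^{iq\cdot\sX}\}$ is then a composite, not a generator.

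Let $\Free$ be the algebra of formal words in the letters $B$, $c$ and $v\in\Ps$, whose kernels have a gap on both sides of each $v$.
The only relations imposed in $\Free$ are those of \eqref{KBc}, and $\Q$ acts on $v$ as it does in $\Ps$.
No gap is required between two $c$'s, so $\Free$ contains the \KBc algebra in the abstract form used in \cite{HT}.
Reading a formal word as a wedge state with insertions evaluates it as a string field.

Conversely, we map $\Alg$ into $\Free$ by replacing each insertion according to
\begin{align}
\partial^mc&\to(\ad K)^mc,& \partial^m(c\partial c)&\to(\ad K)^m(cKc),\nonumber\\
L_{-1}^mv&\to(\ad K)^mv,& L_{-1}^mb_{-1}v&\to(\ad K)^m[B,v\}.
\label{dict}
\end{align}
This replacement respects \eqref{rel}, because $\{B,c\}=\mathbb I$ and $[B,cKc]=[K,c]$.
By (A), the result depends only on the state and not on how the state is written.
The map commutes with the product, $\Q$ and $\ddag$, and it is injective because evaluation returns the original state.
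From now on we regard $\Alg$ as a subalgebra of $\Free$.

\subsection{The construction}

We take the components of $X$ to be real kernels with $X^2(0)=0$, so that $\beta_X:=BX^2/K$ is regular.\footnote{A constant $X^2$ does not contribute to $\Lie{X}$ or to \eqref{triad}. It only adds the commutator with the singular field $B/K$ to $\itr{X}$.}
On $\Free$ we define
\begin{align}
\itr{X}:=i\,\iota_X+[\beta_X,\ \cdot\ \},\qquad \Lie{X}:=-i\{\Q,\itr{X}\},
\label{def}
\end{align}
where $\iota_X$ is the odd derivation given by
\begin{align}
\iota_XK=BX^1,\qquad \iota_XB=\iota_Xc=0,\qquad \iota_Xv=X^1(0)\,\kappa v .
\label{iota}
\end{align}
On a kernel, $\iota_X$ acts by the chain rule in each variable.
It preserves the (anti-)commutation relations in \eqref{KBc}, and there is no relation involving $v$ to be checked.

On $K$, $B$ and $c$, \eqref{def} is exactly \eqref{HTrule}.
The conjugation property
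\begin{align}
(\itr{X}\Phi)^\ddag=-(-1)^{|\Phi|}\itr{X}\Phi^\ddag
\end{align}
holds on the generators by $\beta_X^\ddag=\beta_X$ and \eqref{kappa}, and hence on all of $\Free$.

The Cartan relations \eqref{Cartan} also hold on all of $\Free$.
To see this, write $\Lie{X}=l_X-i\ad X^2$ with $l_X=\{\Q,\iota_X\}$.
Since $\Q\Ps\subset\Ps$, we have
\begin{align}
l_XK=KX^1,\quad l_XB=BX^1,\quad l_Xc=-cX^1Bc,\quad l_Xv=X^1(0)L_0v .
\end{align}
The identities
\begin{align}
\{\iota_X,\iota_Y\}=0,\qquad [l_X,\iota_Y]=\iota_{[X,Y]_L}
\end{align}
are identities between derivations, so we check them on the generators.
The first follows from $B^2=\kappa^2=0$.
Both sides of the second vanish on $B$ and $c$.
They vanish on $v$ because $[L_0,\kappa]=0$ and $[X,Y]_L$ is zero at $K=0$.
On $K$ we find
\begin{align}
l_X(BY^1)-\iota_Y(KX^1)=BK(X^1\partial_KY^1-Y^1\partial_KX^1),
\end{align}
as required.
For the inner parts we have $\{\beta_X,\beta_Y\}=\iota_X\beta_Y=[X^2,\beta_Y]=0$ and
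\begin{align}
l_X\beta_Y-\iota_YX^2=B(X^1\partial_KY^2-Y^1\partial_KX^2)=\beta_{[X,Y]_L}.
\end{align}
This proves the first two relations of \eqref{Cartan}.
The third follows by taking the anticommutator of the second with $\Q$.

Let us return to states.
For every $X$ and every $\Phi\in\Alg$, evaluation gives string fields $\itr{X}\Phi$ and $\Lie{X}\Phi$ which depend only on the state $\Phi$.
Suppose further that
\begin{align}
X^1=x+X_+(K),\qquad x\ \text{constant},\quad X_+\ \text{having a gap}.
\label{gapped}
\end{align}
Such vectors are closed under $[\ ,\ ]_L$.
The only way for $\itr{X}$ to create a new pair of neighboring insertions is through
\begin{align}
\iota_X(cKc)=-x\,c-cX_+Bc,
\end{align}
and this pair is separated.
Hence, for the vectors \eqref{gapped}, $\itr{X}$ and $\Lie{X}$ are derivations of the algebra of states $\Alg$ itself, and they obey \eqref{Cartan} there.

As an example, for the off-shell tachyon $T=\Omega^{1/2}\,c\,e^{iq\cdot\sX}\,\Omega^{1/2}$ we obtain
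\begin{align}
\itr{X}T=-\frac i2\bigl(BX^1T-TBX^1\bigr)+\{\beta_X,T\}.
\end{align}
For $X=(1,0)$, $\Lie{X}$ multiplies each generator by its weight, and is the familiar scaling derivation of the sliver frame.

\subsection{Coincident insertions}\label{sec:nogo}

Some restriction on collisions is unavoidable.
Unless $X^1$ is constant, no derivation obeying \eqref{HTrule} exists on an algebra of states in which the $c$'s may be multiplied without a gap.
Particular deformations were shown to break the auxiliary identities in \cite{HTY,Gah}.
The following argument covers every $X$.

The state $\Omega\,cKcKc\,\Omega$ vanishes.
Apply \eqref{HTrule} to it, discard the terms still containing $cKcKc$, and move $B$ to the left.
The part without $B$ is
\begin{align}
-i\,\Omega\bigl(X^1c[K,c]+[K,c]X^1c\bigr)\Omega .
\end{align}
With $y_1=K_0-K_1$ and $y_2=K_1-K_2$, this is a word with two $c$'s and kernel
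\begin{align}
-i\,e^{-2K_0+y_1+y_2}\bigl(y_2X^1(K_0)+y_1X^1(K_0-y_1)\bigr).
\label{twoc}
\end{align}
As shown at the end of appendix \ref{app:rel}, the whole state can vanish only if \eqref{twoc} is symmetric in $y_1$ and $y_2$.
Comparing $(y_1,y_2)=(y,0)$ with $(0,y)$ gives $X^1(K_0-y)=X^1(K_0)$, so $X^1$ is constant.

\section{General string fields on the \KBc manifold}\label{sec:mfd}

Let $\xi=(\xi^1,\xi^2)$ be a pair of real bounded kernels with $\xi^2(0)=0$.
We assume that
\begin{align}
|K(\xi)-\mu K|\le M
\end{align}
on a half-plane $\mathrm{Re}\,K>-\delta_0$ with $\delta_0>0$, for some constants $\mu>0$ and $M$.
We transform those elements of $\Free$ whose kernels have $\delta>M$.
For Fock states and their products $\delta$ is arbitrary, so $M$ is unrestricted.
Substituting $K(\xi)$ for $K$ then maps kernels to kernels.
It also preserves gaps, since $e^{-\epsilon K(\xi)}$ is $e^{-\epsilon\mu K}$ times a bounded function.

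We define $\Phi(\xi)$ by replacing $(K,B,c)$ in $\Phi$ with \eqref{triad}, and each $v$ with
\begin{align}
v(\xi)=e^{-i\xi^2}\bigl(e^{\tau L_0}v\bigr)e^{i\xi^2},\qquad \tau:=\xi^1|_{K=0}.
\end{align}
To study its dependence on $\xi$, let $\xi$ depend smoothly on some parameters, with the above bounds holding uniformly.
Let $\d$ be the exterior derivative in these parameters, with one-forms anticommuting with odd string fields.
We define $\Phi^\flat$ by the replacement
\begin{align}
B^\flat&=e^{\xi^1}B,& K^\flat&=e^{\xi^1}(K+\d\xi^1B),\nonumber\\
c^\flat&=G\,c\,e^{-\xi^1}Bc\,G^{-1},& v^\flat&=G\,\bigl[e^{\tau L_0}(v+\d\tau\,\kappa v)\bigr]G^{-1},
\label{flat}
\end{align}
where
\begin{align}
G=\exp\Bigl[-i(\Q+\d)\frac{\xi^2B}{K}\Bigr]=e^{-i\xi^2}\Bigl(1-i\,\frac{\d\xi^2}{K}B\Bigr).
\end{align}
Kernels are Taylor-expanded in the nilpotent part of $K^\flat$.
This map satisfies
\begin{align}
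(\Phi_1\Phi_2)^\flat=\Phi_1^\flat\Phi_2^\flat,\qquad (\Q\Phi)^\flat=(\Q+\d)\Phi^\flat .
\label{hom}
\end{align}

For the proof we may set $G=1$, since $G$ is annihilated by $\Q+\d$ and commutes with $K^\flat$ and $B^\flat$.
Put $h=e^{-\xi^1}$.
The relations $(B^\flat)^2=(c^\flat)^2=[K^\flat,B^\flat]=0$ and $(\Q+\d)B^\flat=K^\flat$ are immediate, and $\{B^\flat,c^\flat\}=Bc+cB=\mathbb I$.
For any function $u(K)$ we have $Bc\,uB=uB$ and $Bc\,u\,cB=[Bc,u]$.
These give
\begin{align}
c^\flat K^\flat c^\flat=chBcKc-cKBchc+c\,(\d\xi^1)hBc=\Q c^\flat+\d c^\flat .
\end{align}
Finally, \eqref{kappa} gives
\begin{align}
(\Q+\d)v^\flat=e^{\tau L_0}\bigl(\Q v+\d\tau\,(L_0-\Q\kappa)v\bigr)=(\Q v)^\flat,
\end{align}
which completes the proof of \eqref{hom}.

The zero-form part of $\Phi^\flat$ is $\Phi(\xi)$.
Thus $\Psi(\xi)$ is a solution whenever $\Psi$ is, and gauge transformations are mapped to gauge transformations.
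Along a curve $\xi(s)$, the one-form part defines the interior product at the point $\xi$:
\begin{align}
\Phi^\flat=\Phi(\xi)-i\,\d s\;\itr{\dot\xi}\Phi(\xi).
\label{oneform}
\end{align}
At $\xi=0$ this is \eqref{def}.
On the triad \eqref{triad} it is \eqref{HTrule} written in terms of that triad, which is the prescription of \cite{HT}.
The one-form part of \eqref{hom} says that $\Phi(\xi(s))$ solves $\d\Phi/\d s=\Lie{\dot\xi}\Phi$.
The solution depends only on the end point of the curve, for a general string field just as for the triad.

\section{Wilson lines of general string fields}\label{sec:W}

\subsection{The definition}

Let $C$ be a curve $\xi(s)$, $0\le s\le1$, from the origin to $\xi$.
Following \cite{HT}, we set
\begin{align}
\W(s_2,s_1)=\mathrm P\exp\int_{s_1}^{s_2}\d s\,a_s,\qquad a_s=i\,\itr{\dot\xi(s)}\Psi(\xi(s)),
\label{W}
\end{align}
with larger $s$ to the left, and write $\W_C=\W(1,0)$.
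The string field $\Psi$ can now be any element of $\Alg$ with ghost number one.

Every word of such a $\Psi$ has a gap.
The $n$-th term of \eqref{W} therefore contains only wedge states of width at least $n\epsilon$, for some $\epsilon>0$.
Only finitely many terms contribute to any bounded range of widths, and we sum the series in this sense.
The same applies to any $\Psi\in\Free$ in which every word has a gap in some variable.

\subsection{Some properties}

By \eqref{hom}, $\Psi^\flat$ is a connection for $\Q+\d$ with curvature $\mathcal F^\flat$, and it transforms in the usual way under $V^\flat$.
The arguments below are the standard ones for the holonomy of a superconnection \cite{Igusa}.
Similar manipulations of path-ordered string fields appear in \cite{KOZ}.
We use the operator
\begin{align}
Q_C\Phi:=\Q\Phi+\Psi(\xi)\Phi-(-1)^{|\Phi|}\Phi\Psi,
\end{align}
and we write $Q_s=\Q+[\Psi(\xi(s)),\ \cdot\ \}$.

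First, for any $\Psi$,
\begin{align}
Q_C\W_C=-i\int_0^1\d s\,\W(1,s)\bigl[\itr{\dot\xi}\mathcal F(\xi(s))\bigr]\W(s,0).
\label{QW}
\end{align}
This extends a formula of \cite{HT}.
To derive it, abbreviate $\Psi_s=\Psi(\xi(s))$, so that $\Psi^\flat=\Psi_s-\d s\,a_s$.
The one-form part of the curvature is
\begin{align}
\dot\Psi_s+Q_sa_s=-i\,\itr{\dot\xi}\mathcal F(\xi(s)).
\end{align}
The quantity $Z_s=\Q\W(s,0)+\Psi_s\W(s,0)-\W(s,0)\Psi$ vanishes at $s=0$ and obeys
$\dot Z_s=a_sZ_s+(\dot\Psi_s+Q_sa_s)\W(s,0)$.
Integrating this equation gives \eqref{QW}.
In particular, every segment of the Wilson line is BRST-closed on-shell.

Second, let $V$ and $V^{-1}$ belong to $\Alg$.
We have $V^\flat=V_s(1-\d s\,\lambda_s)$ with $V_s=V(\xi(s))$ and $\lambda_s=iV_s^{-1}\itr{\dot\xi}V_s$.
The one-form part of $(\Psi^V)^\flat=V^\flat(\Q+\d+\Psi^\flat)(V^\flat)^{-1}$ reads
\begin{align}
a_s^V=\dot V_sV_s^{-1}+V_s\,(a_s+Q_s\lambda_s)\,V_s^{-1}.
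\label{aV}
\end{align}
Here $Q_s\lambda_s$ is the extra term found in \cite{HT}.
Let $\W^V$ be the Wilson line of $\Psi^V$, and put $\W'(s)=V_s^{-1}\W^V(s,0)V$.
Then \eqref{aV} gives $\partial_s[\W(1,s)\W'(s)]=\W(1,s)(Q_s\lambda_s)\W'(s)$.
On-shell, both outer factors are closed, and we obtain
\begin{align}
\W_C^V=V(\xi)\Bigl[\W_C+Q_C\int_0^1\d s\,\W(1,s)\,\lambda_s\,\W'(s)\Bigr]V^{-1}.
\label{cov}
\end{align}

Third, consider a family of curves $\xi(s,r)$ with fixed end points, and expand
\begin{align}
\Psi^\flat=\Psi(\xi(s,r))-\d s\,a_s-\d r\,a_r+\d s\,\d r\,\Theta .
\end{align}
On-shell, the two-form part of the curvature gives $\partial_ra_s-\partial_sa_r+[a_s,a_r]=-Q_s\Theta$.
We start from $\partial_r\W_C=\int\d s\,\W(1,s)(\partial_ra_s)\W(s,0)$ and subtract the integral of $\partial_s[\W(1,s)a_r\W(s,0)]$, which vanishes because $a_r=0$ at the ends.
The result is
\begin{align}
\partial_r\W_C=-Q_C\int_0^1\d s\,\W(1,s)\,\Theta\,\W(s,0).
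\label{stokes}
\end{align}
By \eqref{cov} and \eqref{stokes}, the $Q_C$-cohomology class of $\W_C$ behaves as the Wilson line of a flat connection in CS theory.
It is gauge covariant, and it does not change when the curve is deformed.

\subsection{Gauge invariant quantities}

Since the $v$'s are free generators and $\Q\Ps\subset\Ps$, we may consistently set them to zero.
For $k\ge0$, let $\varrho_k$ be the representation of $\Free$ which sends $v$ to $0$, $K$ to the number $k$, and $B$, $c$ to the $2\times2$ matrices of a fermionic oscillator.
One checks on the generators that
\begin{align}
\varrho_k(\Q\Phi)=[kc,\varrho_k(\Phi)\}.
\label{rhoQ}
\end{align}
At ghost number zero we have $\varrho_k(\Lambda)=\Lambda_+Bc+\Lambda_-cB$, and we define
\begin{align}
\str_k\Lambda=\Lambda_+-\Lambda_-,\qquad \Ber_k\Lambda=\Lambda_+/\Lambda_- .
\end{align}
The supertrace $\str_k$ vanishes on graded commutators, and by \eqref{rhoQ} also on BRST-exact elements.
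Unlike the integration in the action, it is nonzero at ghost number zero.
At ghost number one we define a function $D(k)$ by $kc+\varrho_k(\Psi)=D(k)\,c$.

Under $\varrho_k$, the series \eqref{W} becomes an ordinary convergent series of matrices, for any $\Psi\in\Free$.
With $k'=e^{\xi^1(k)}k$, the quantities
\begin{align}
\Ber_0\W_C\qquad\text{and}\qquad
\mathcal Z_C(k):=e^{-\xi^1(k)}\,\frac{D(k')}{D(k)}\,\Ber_k\W_C\quad(D(k)\neq0)
\label{inv}
\end{align}
are invariant under all gauge transformations with $V,V^{-1}\in\Free$, on-shell or off-shell.

Indeed, the extra term in \eqref{aV} has zero supertrace.
Also, $\varrho_k$ maps the triad \eqref{triad} to $(k',e^{\xi^1(k)}B,e^{-\xi^1(k)}c)$, so that $\Ber_kV(\xi)=\Ber_{k'}V$.
Together with \eqref{rhoQ}, this gives
\begin{align}
\Ber_k\W_C^V=\frac{\Ber_{k'}V}{\Ber_kV}\,\Ber_k\W_C,\qquad D^V(k)=\frac{D(k)}{\Ber_kV}.
\end{align}
The invariance of $\mathcal Z_C$ follows, and so does that of $\Ber_0\W_C$, since $k'=0$ for $k=0$.

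These invariants can be evaluated explicitly.
The part of $\Psi$ without $v$ is a word in $c$ and $Bc$ with a kernel $F(K_1,K_2,K_3)$.
For $F=f_1f_2f_3$ we have
\begin{align}
\varrho_k\bigl(\iota_X(f_1cf_2Bcf_3)\bigr)=X^1\bigl(f_1'f_2f_3\,Bc-f_1f_2f_3'\,cB\bigr),
\end{align}
and the computation for general $F$ is the same.
The inner part of $\itr{X}$ has no supertrace.
Hence
\begin{align}
\log\Ber_k\W_C=-\int_0^{\xi^1(k)}\d x\,E(e^xk),\qquad E(k):=(\partial_1+\partial_3)F(k,k,k).
\label{Ber}
\end{align}
For the Fock state $\Psi=t\,\Omega^{1/2}c\,\Omega^{1/2}$, for example, $\Ber_0\W_C=e^{t\tau}$ and
\begin{align}
\log\mathcal Z_C(k)=\xi^1(k)\,\frac{te^{-k}(te^{-k}-1)}{k+te^{-k}}+O\bigl((\xi^1)^2\bigr),
\end{align}
so both invariants are non-trivial.

For $\Psi$ written in terms of $K$, $B$ and $c$, the number $-E(0)$ is the closed string overlap \cite{HI,GRSZ}, normalized to one at the tachyon vacuum (compare the trace formulas in \cite{Gah}).
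This known invariant is thus recovered from the Wilson line.
On-shell, applying $\varrho_k$ to $Q_C\W_C=0$ gives $\mathcal Z_C=1$.
If $D$ has a zero of order $m$ at $k=0$, it follows that $\Ber_0\W_C=e^{(1-m)\tau}$.
The perturbative vacuum has $m=1$, and the tachyon vacuum of \cite{ES} has $m=0$.

The representation $\varrho_k$ also yields two negative results.
The first is that no redefinition of $\W_C$ by invertible elements of $\Free$ can obey $\W_C^V=V(\xi)\W_CV^{-1}$ exactly when $\xi^1\neq0$.
The transformation $V=\exp(ie^{-K})$ fixes $\Psi=0$, so this rule would require $\exp(ie^{-k'})=\exp(ie^{-k})$, that is, $k'=k$ for all $k\ge0$.

The second concerns the condition $V_aV_b^\ddag=\delta_{ab}\mathbb I$ $(a,b=1,\dots,N)$ on fields of ghost number zero, proposed in \cite{HT} as a source of Chan-Paton factors.
It has no solution in $\Free$, and hence none in $\Alg$, for $N\ge2$.
The equations with $a=b$ make all the matrices $\varrho_k(V_a)$ and $\varrho_k(V_a^\ddag)$ invertible, which contradicts those with $a\neq b$.

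\section{Summary and discussions}\label{sec:sum}

We extended the interior product, the Lie derivative and the Wilson line of \cite{HT} to wedge states with arbitrary separated insertions, including all Fock states.
Statement (A) makes the operations well defined on states, and statement (B) reduces their construction to the rule \eqref{iota}.
The Wilson line satisfies \eqref{QW}, \eqref{cov} and \eqref{stokes}, and it gives the off-shell gauge invariants \eqref{inv}.

Several limitations should be kept in mind.
First, $\Alg$ does not contain states with colliding matter insertions, which occur in the known marginal solutions.
Section \ref{sec:nogo} shows that not all collisions can be allowed, but we have not determined the largest admissible algebra.
Our proof of (A) also uses the free fields of the flat background.

Second, the extension depends on the choice of $\Ps$.
We do not claim that it is continuous with respect to the level expansion, or that $\Lie{X}$ preserves the action off-shell.
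Likewise, the series \eqref{W} is summed width by width, and the convergence of its Fock space coefficients remains open.

Third, the invariants \eqref{inv} depend only on the part of $\Psi$ without $v$, and only on the end point of the curve.
Higher-dimensional representations of $\Free$ in which the $v$'s act non-trivially may lead to finer invariants.

\appendix

\section{Linear relations among wedge states}\label{app:rel}

Here we prove (A).
We bring a state to a normal form, and then recover from its overlaps the total width, the coefficient of $B$, and the local insertions, in this order.

\subsection{Normal form}

The total derivative $L_{-1}$ maps the span of the monomials other than $1$ injectively to itself.
For $q\neq0$, it multiplies the term of highest polynomial degree by $iq\cdot\partial\sX$.
For $q=0$, an operator with given numbers of $\sX$, $b$ and $c$ is encoded by a polynomial in one derivative symbol for each field, and $L_{-1}$ multiplies it by the sum of the symbols.
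The weight is bounded below at each momentum.
Hence there are homogeneous operators $e_a$ such that $1$ and $L_{-1}^me_a$ $(m\ge0)$ form a basis of $\Hs$.

The relations listed in (A) bring any sum of words to the form $\Phi=\Phi_0+B\Phi_1$, where $\Phi_0$ and $\Phi_1$ are finite sums of words without $B$, with insertions $e_{a_1},\dots,e_{a_n}$.
It suffices to show that all their kernels vanish if $\Phi$ is \emph{null}, that is, has zero overlap with every Fock state.

The overlap with a test operator $\chi\in\Hs$ is a sum of terms
\begin{align}
\int\d^{n+1}t\,\rho(t)\,\bigl\langle\chi(0)\,[B]\,e_{a_1}(x_1)\cdots e_{a_n}(x_n)\bigr\rangle_\ell ,
\label{overlap}
\end{align}
where $[B]$ is present for the words of $\Phi_1$.
The cylinder has circumference $\ell=1+\sum_jt_j$, and $x_j=\frac12+t_j+\dots+t_n$.
We treat each total momentum separately and omit its delta function.

Integrating $z\,b(z)$ around the cylinder cut along the $B$ line expresses $\ell B$ as the sum of $b_0+x_jb_{-1}$ acting on the local operators, including $\chi$.
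Wick's theorem and the gaps then show that the correlators in \eqref{overlap} are smooth on the support of $\rho$, and that each of their $t$-derivatives is bounded by a polynomial in $\ell$.
Thus \eqref{overlap} converges.
The same bounds hold for the words of $\Free$, since products of $c$'s are regular.

\subsection{The total width}\label{app:width}

Insert the matter stress tensor $T^{\rm m}(z)$ in \eqref{overlap}, with $|\mathrm{Re}\,z|<\frac12$ and $z\neq0$.
The sum over the words of $\Phi$ is holomorphic in $z$.
Its Laurent coefficients at $z=0$ are overlaps with Fock states, so it vanishes identically.

Denote all the local operators, including $\chi$, by $O_j(x_j)$.
The Ward identity on the cylinder is
\begin{align}
\langle T^{\rm m}(z)\cdots\rangle_\ell=\frac{13\pi^2}{3\ell^2}\langle\cdots\rangle_\ell
+\sum_j\sum_{p\ge0}\frac{\partial_{x_j}^p u_j}{p!}\,\langle\cdots(L^{\rm m}_{p-1}O_j)\cdots\rangle_\ell ,
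\end{align}
where $u_j=\frac\pi\ell\bigl(\cot\frac{\pi(z-x_j)}{\ell}+i\bigr)$ and the sum is finite.
The first term is the Schwarzian term for central charge $26$.
As $z=iy\to i\infty$, $u_j$ and its derivatives in $x_j$ and $\ell$ tend to zero.
They are bounded by polynomials in $\ell$, uniformly for $y\ge1$.
By dominated convergence, $\Phi$ remains null when every $\rho$ is multiplied by $\ell^{-2}$.

Repeating the argument, we may multiply by any polynomial in $\ell^{-2}$.
For fixed $\chi$, the overlap is continuous in a $C^N$ norm of the multiplier as a function of $\ell^{-2}\in[0,1]$.
By the Weierstrass approximation theorem, $\Phi$ remains null after multiplication by any smooth function $g(\ell)$ of compact support.

\subsection{The $B$ line}\label{app:B}

Rescale to the unit cylinder by $\theta=x/\ell$.
For homogeneous $\chi$, the power of $\ell$ coming from $\chi$ can be absorbed in $g$.
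For each word we define
\begin{align}
\sigma(\theta)=\int\d^{n+1}t\,\rho(t)\,g(\ell)\,\ell^{-w}\prod_{j=1}^n\delta(\theta_j-x_j/\ell),
\label{sigma}
\end{align}
where $w$ is the total weight of the insertions, counting $B$ as one.
This distribution has compact support in $1>\theta_1>\dots>\theta_n>0$.
Since $(\ell,\theta_1,\dots,\theta_n)$ are coordinates equivalent to $t$, it suffices to prove that $\sigma=0$ for every $g$.

The map $u=-\cot\pi\theta$ sends the test operator to infinity, and the insertions into a compact real interval $J$.
Nullity becomes
\begin{align}
\langle\chi|\bigl(|\Xi_0\rangle+\mathcal B|\Xi_1\rangle\bigr)=0,\qquad
\mathcal B=\pi\int_{-i}^{i}\frac{\d u}{2\pi i}(1+u^2)\,b(u),
\label{null}
\end{align}
for all Fock bras $\langle\chi|$.
The contour is a fixed arc passing to the right of $J$.
Each $|\Xi_i\rangle$ is the sum of
\begin{align}
\int\d^n\theta\,\sigma(\theta)\,e_{a_1}(\theta_1)\cdots e_{a_n}(\theta_n)|0\rangle
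\label{Xi}
\end{align}
over the words of $\Phi_i$.

For a polynomial $f$, replace $\langle\chi|$ in \eqref{null} by the Fock bra $\langle\chi|\oint\frac{\d u}{2\pi i}f(u)c(u)$, and shrink the contour.
The residues at the insertions involve finitely many derivatives of $f$ on $J$.
The remaining contribution comes from $\mathcal B$, so that
\begin{align}
\Bigl|\int_{-1}^1\d y\,(1-y^2)f(iy)\Bigr|\;\bigl|\langle\chi|\Xi_1\rangle\bigr|\le \text{const}\cdot\|f\|_{C^N(J)},
\end{align}
with the constant and $N$ independent of $f$.
By Taylor expansion, this extends to $f(u)=\cos pu$.
As $p\to\infty$, the integral on the left grows exponentially, while the right side grows polynomially.
Hence $|\Xi_1\rangle=0$, and then $|\Xi_0\rangle=0$.

\subsection{The local insertions}

It remains to show that a vanishing sum of states \eqref{Xi} has all $\sigma=0$.
We reduce this to a statement about classical multilocal functionals, in the spirit of \cite{FR}, and use the Euler operator of the calculus of variations \cite{Olver}.

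Let $\phi$ run over $\sX^\mu$, $b$ and $c$.
For real $P\neq0$, define on $\Hs$
\begin{align}
\mathsf E^\phi_P=\sum_{m\ge0}(-L_{-1}-iP)^m\frac{\partial}{\partial(\partial^m\phi)} .
\end{align}
These operators annihilate $(L_{-1}+iP)\Hs$, because $[\partial/\partial(\partial^m\phi),L_{-1}]=\partial/\partial(\partial^{m-1}\phi)$.
We claim that this is their whole common kernel.

Suppose that all $\mathsf E^\phi_PO$ vanish.
We may assume that $O$ has a definite momentum $q$ and, if $q=0$, a definite polynomial degree.
For any variation of the fields, integration by parts gives $\delta O=\sum_\phi\delta\phi\,\mathsf E^\phi_PO$ modulo the image of $L_{-1}+iP$.
If $q\neq0$, a constant shift of $\sX$ shows that $O$ lies in this image.
If $q=0$ and the degree is positive, $\delta\phi=\phi$ gives $O=(L_{-1}+iP)O'$, where $O'$ might contain $\sX$ without derivatives.
However, $L_{-1}+iP$ commutes with $\partial/\partial\sX^\mu$, and it is injective, as one sees from the term of lowest weight.
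Hence $\partial O'/\partial\sX^\mu=0$ and $O'\in\Hs$.
Constants are obviously in the image, so the claim is proved.

The $e_a$ form a basis of $\Hs/(L_{-1}+iP)\Hs$.
The claim therefore says that the tuples $(\mathsf E_P^\phi e_a)_\phi$ are linearly independent.

Now let $n\ge1$ be the largest number of insertions in the sum.
Let $\mathscr D$ be the space of distributions with compact support in $1>\theta_1>\dots>\theta_n>0$, tensored with $\Hs^{\otimes n}$.
Let $\mathscr N\subset\mathscr D$ be spanned by the total derivatives $(\partial/\partial\theta_j+L_{-1}^{(j)})\eta$ and by the elements having $1$ in some slot.
Modulo $\mathscr N$, each element of $\mathscr D$ can be written using only the $e_a$.
This expression is unique, as is seen by Fourier transformation, $\partial/\partial\theta_j\to iP_j$ with $P_j\neq0$.

Use Wick's theorem to normal-order all the insertions together in the $u$ frame.
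This acts on $\mathscr D$ by an operator $\omega$, the exponential of the contractions.
Its coefficients are smooth, because the points are distinct and the self-contractions due to the change of frame are regular.
It is inverted by reversing the sign of the contractions.
Contractions commute with total derivatives and do not act on a slot containing $1$.
Hence $\omega\mathscr N=\mathscr N$.
Let $\eta\in\mathscr D$ be the image under $\omega$ of the $n$-insertion part of our sum.

Acting on the vacuum, the normal-ordered sum is a function of the creation modes.
Its vanishing means that the same sum vanishes when the fields are replaced by classical configurations polynomial in $u$, Grassmann-valued for $b$ and $c$.
By approximation on $J$, it vanishes for all smooth configurations.

Take $n$ functional derivatives at $n$ distinct points.
The terms with fewer than $n$ insertions drop out, since each insertion depends on the fields at one point only.
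What remains is $\eta$ with an Euler operator applied in each slot.
The derivatives of the fields at distinct points can be chosen independently, so this element of $\mathscr D$ vanishes.
Its Fourier transform is
\begin{align}
\bigl(\mathsf E^{\phi_1}_{P_1}\otimes\cdots\otimes\mathsf E^{\phi_n}_{P_n}\bigr)\tilde\eta(P)=0
\qquad\text{for all }\phi_1,\dots,\phi_n .
\end{align}
Write $\eta$ modulo $\mathscr N$ in terms of the $e_a$.
By the linear independence shown above, the Fourier transforms of its coefficients vanish when all $P_j\neq0$, and by continuity for all $P$.
Thus $\eta\in\mathscr N$, and so $\omega^{-1}\eta\in\mathscr N$.
By uniqueness, all $\sigma$ with $n$ insertions vanish.

We descend in $n$ in this way.
For $n=0$ the state is $\sigma|0\rangle$, so $\sigma=0$ here as well.
This proves (A).

Finally, we justify the criterion used in section \ref{sec:nogo}.
For words containing only $c$'s, the correlators are smooth at coincident points.
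Sections \ref{app:width} and \ref{app:B} therefore apply without gaps between the $c$'s.
If the part without $B$ is a word with two $c$'s, we obtain $\int\d^2\theta\,\sigma\,c(\theta_1)c(\theta_2)|0\rangle=0$ for every $g$.
Evaluation on classical configurations shows that $\sigma$ is symmetric, so $\rho$ is symmetric under $x_1\leftrightarrow x_2$ at fixed $\ell$.
Since
\begin{align}
\sum_jt_jK_j=(\ell-1)K_0-\bigl(x_1-\tfrac12\bigr)y_1-\bigl(x_2-\tfrac12\bigr)y_2,
\end{align}
the kernel is symmetric under $y_1\leftrightarrow y_2$.
For polynomial kernels this agrees with the criterion of \cite{Gah}.

\section{The determination of $\Ps$}\label{app:gen}

Here we prove (B).
We work at fixed momentum, where each weight space is finite-dimensional and the weights are bounded below.

We first establish \eqref{decomp}.
On $\Hs$, the kernel of $b_{-1}$ equals its image, because $\{b_{-1},c_1\}=1$.
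The same is true on $\Hs_c$, where
\begin{align}
b_{-1}c=1,\qquad b_{-1}\partial^m(c\partial c)=\partial^{m+1}c .
\end{align}
It is therefore true on the quotient $\mathscr M=\Hs/\Hs_c$.
This gives isomorphisms commuting with $L_{-1}$,
\begin{align}
\mathscr M/b_{-1}\mathscr M\;\cong\;b_{-1}\mathscr M\;\cong\;
\bigl(\ker b_{-1}|_{\Hs}\bigr)\big/\mathrm{span}\{1,\partial c,\partial^2c,\dots\}.
\end{align}
The kernel of $b_{-1}$ consists of the operators without an undifferentiated $c$.
At zero momentum, $L_{-1}$ preserves the numbers of $\sX$, $b$ and $c$, and the quotient removes exactly the sector with no field and the sector with a single $c$ alone.
On the other sectors, and at nonzero momentum, $L_{-1}$ is injective by appendix \ref{app:rel}.

Thus $\mathscr M/b_{-1}\mathscr M$ is freely generated under $L_{-1}$ by any graded complement of the image of $L_{-1}$.
It follows that \eqref{decomp}, with the stated injectivity, holds for \emph{any} graded complement $\Ps$ of
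\begin{align}
\Ys=\Hs_c+L_{-1}\Hs+b_{-1}\Hs .
\end{align}

Next we make $\Ps$ invariant under $\Q$, by induction on the weight.
Suppose that this has been done below weight $h$.
The weight-$h$ part $\Ys_h$ is the direct sum of two $\Q$-invariant subspaces.
One is the weight-$h$ part of $\Hs_c$.
Since $\Q\partial^mc=\partial^m(c\partial c)$, its only possible cohomology class is $1$.
The other is spanned by $L_{-1}^mb_{-1}v$ and $L_{-1}^{m+1}v$ with $v\in\Ps$ of lower weight.
It has no cohomology, because
\begin{align}
\Q L_{-1}^mb_{-1}v=L_{-1}^{m+1}v-L_{-1}^mb_{-1}\Q v
\end{align}
shows that the map $L_{-1}^{m+1}v\mapsto L_{-1}^mb_{-1}v\mapsto0$ is a contracting homotopy.

The operator $1$ is not exact in $\Hs$, so the cohomology of $\Ys_h$ injects into that of $\Hs_h$.
By the long exact sequence, every closed element of $\Hs_h/\Ys_h$ has a closed lift to $\Hs_h$.
Choose a basis of $\Hs_h/\Ys_h$ of the form $\{x_i,\Q x_i,z_j\}$, with $\Q z_j=0$ and definite ghost numbers.
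Lift the $x_i$ arbitrarily, and lift the $z_j$ to closed operators.
These lifts and their $\Q$-images span a $\Q$-invariant complement $\Ps_h$ of $\Ys_h$.

The conjugation $\ddag$ reverses the momentum.
It acts on the worldsheet as a reflection, so that
\begin{align}
(L_{-1}O)^\ddag&=-L_{-1}O^\ddag,& (\Q O)^\ddag&=-(-1)^{|O|}\Q O^\ddag,\nonumber\\
(b_{-1}O)^\ddag&=-(-1)^{|O|}b_{-1}O^\ddag,& (b_0O)^\ddag&=(-1)^{|O|}b_0O^\ddag .
\label{conj}
\end{align}
In particular, it preserves $\Ys$.
For $q\neq0$, we choose $\Ps$ at $-q$ to be the conjugate of that at $q$.
For $q=0$, we choose $x_i$, $z_j$ and their lifts to be real.
Then $\Ps^\ddag=\Ps$.

Finally, $b_0$ preserves $\Ys$, because it preserves $\Hs_c$ and satisfies $[b_0,L_{-1}]=b_{-1}$ and $\{b_0,b_{-1}\}=0$.
Hence $\kappa$ is the map induced by $b_0$ on $\Hs/\Ys\cong\Ps$.
The relations \eqref{kappa} are inherited from $b_0^2=0$, $\{\Q,b_0\}=L_0$ and \eqref{conj}.

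\end{document}
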